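\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cci}{C^{\infty}_c}
\newcommand{\inv}{^{-1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\newcommand{\enp}{\unskip\nobreak\hfill$\blacksquare$\par\medskip}

\begin{document}
\pagestyle{plain}
\title{The Muhly--Renault--Williams theorem for Lie groupoids
without disintegration, and its classical counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract} Morita equivalent Lie groupoids have strongly Morita
equivalent full $C^*$-algebras. We prove this without Renault's
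disintegration theorem and without approximate identities, by writing down
an integral kernel that extends any representation of one groupoid to the
linking groupoid. We also give a short proof of Landsman's classical
version, which says that for s-connected and s-simply connected groupoids
the duals of the Lie algebroids are Morita equivalent Poisson manifolds.
This proof uses no symplectic groupoids.

\section{Introduction}
A Lie groupoid $G$ gives rise to a $C^*$-algebra $C^*(G)$, which completes
its convolution algebra \cite{Ren,Con}, and to a Poisson manifold $A^*(G)$,
which is the dual of its Lie algebroid \cite{Cou,CDW}. The first is a
quantum version of the second. The pair groupoid of a manifold $M$, for
instance, produces the compact operators on $L^2(M)$ and the phase space
$T^*M$.

Both constructions respect Morita equivalence. For $C^*(G)$ this is the Lie
case of the theorem of Muhly, Renault, and Williams \cite{MRW}. Landsman
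\cite{Lan} reproved that case, and established the statement for $A^*(G)$
when the source fibers are connected and simply connected. We give simpler
proofs of both results in \cite{Lan}.

The proofs of the first result known to us have two technical ingredients.
A special approximate identity \cite[Prop.\ 2.10]{MRW} shows that the inner
products on the bimodule are positive and full. Renault's disintegration
theorem \cite[Prop.\ 4.2]{Ren87} shows that the actions are bounded.
Landsman retains both, and doubts that a smooth argument could replace the
second. Sims and Williams \cite{SW} reduce the theorem to an equality of
norms on the linking groupoid, but for the full algebras they still need
both ingredients. There are other forms of the disintegration theorem, for
singular foliations \cite{AS} and for Hilbert modules \cite{BHM}; the latter
has been used to generalize \cite{MRW}.

We follow the reduction in \cite{SW} and then use neither ingredient. Local
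sections of the bibundle turn a function on the linking groupoid into a
compactly supported kernel whose entries are functions on one of the two
given groupoids. Applying a representation to the entries gives an integral
operator, which is bounded because its kernel is continuous and compactly
supported. Fullness follows from the Stone--Weierstrass theorem. The
disintegration theorem is also quoted in \cite{Lan} to show that the norm of
$C^*(G)$ is finite, so we include a direct proof of that as well.

The kernel is a continuous analogue of the familiar matrix built from a
cocycle and a partition of unity, and it involves a cutoff function as in
\cite{Tu}. Related results are the stability theorems of \cite{HS,DS}, and
the theorem of Aretz and Blohmann \cite{AB} that the smooth convolution
module of an equivalence is projective in the bornological sense. The
finiteness proof rests on the known fact that bisections act as multipliers
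\cite{Sta}.

On the classical side we keep Landsman's bimodule, the cotangent bundle of
the bibundle. The difficulty is the completeness of its two momentum maps.
In \cite{Lan} this is obtained by constructing an action of the symplectic
groupoid $T^*G$ and applying a theorem of Xu \cite{Xu}. We show instead that
the lifetime of an integral curve is constant along the fibers of the
momentum map. This extends the classical argument for the completeness of
invariant vector fields on a Lie groupoid \cite{KS}.

\section{The Muhly--Renault--Williams theorem for Lie groupoids}
\subsection{Statement of definitions and theorem}
Manifolds are Hausdorff and second countable, as in \cite{MRW}. A Lie
groupoid $G$ has base $G_0\subset G$ and source and target maps $s,t$. The
product $xy$ is defined when $s(x)=t(y)$, and we put $G^q=t\inv(q)$. The Lie
algebroid is $A(G)=\ker(Tt)_{|G_0}$.

Choose a positive smooth density on $A(G)$. Left translation turns it into
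smooth measures $\lm^q$ on the fibers $G^q$, and $y\mapsto xy$ carries
$\lm^{s(x)}$ to $\lm^{t(x)}$. Let $\lm_q$ be the image of $\lm^q$ under
inversion. Then $\cci(G)$ is a $*$-algebra under
\[
f*g(x)=\int f(y)\,g(y\inv x)\,d\lm^{t(x)}(y),\qquad
f^*(x)=\overline{f(x\inv)}.
\]
The chosen density trivializes the half-density bundle used in
\cite{Con,Lan}, and identifies the convolution algebra defined there with
this one.

By a \emph{representation} we mean a $*$-homomorphism $\pi$, possibly
degenerate, from $\cci(G)$ to the bounded operators on a Hilbert space,
whose matrix coefficients are continuous in the inductive limit topology of
$\cci(G)$. As in \cite{Lan}, $C^*(G)$ is the completion of $\cci(G)$ for
\[
\|f\|_G=\sup_{\pi}\|\pi(f)\|.
\]

\begin{definition}\label{equiv}
An equivalence between Lie groupoids $G$ and $H$ is a manifold $M$ with
surjective submersions $\tau:M\to G_0$ and $\sg:M\to H_0$, a left $G$-action
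along $\tau$, and a commuting right $H$-action along $\sg$. Both actions are
required to be smooth, free, and proper. The $H$-orbits must be the fibers
of $\tau$, and the $G$-orbits the fibers of $\sg$. If such an $M$ exists,
$G$ and $H$ are called Morita equivalent.
\end{definition}

\begin{definition}\label{strong}
Two $C^*$-algebras $A$ and $B$ are strongly Morita equivalent if there is an
$A$-$B$ bimodule that is a left Hilbert $A$-module and a right Hilbert
$B$-module, such that the values of each inner product span a dense
subspace, and
${}_A\langle\psi,\varphi\rangle\zeta=\psi\langle\varphi,\zeta\rangle_B$.
\end{definition}

\begin{theorem}\label{mrw}
Let $M$ be an equivalence between Lie groupoids $G$ and $H$. Then a
completion of $\cci(M)$ is a strong Morita equivalence between $C^*(G)$ and
$C^*(H)$.
\end{theorem}

\subsection{The $C^*$-algebra of a Lie groupoid}
We first check that the definition of $C^*(G)$ makes sense.

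\begin{lemma}\label{bound}
For each compact $K\subset G$ there is a constant $C_K$ such that
$\|f\|_G\leq C_K\|f\|_\infty$ for all $f\in\cci(G)$ supported in $K$.
\end{lemma}

At any point of $G$, the subspaces $\ker Ts$ and $\ker Tt$ have the same
dimension $d$, so they have a common complement. Hence the point has a
neighborhood $O$ with a map $\kappa:O\to\R^d$ such that $(t,\kappa)$ and
$(s,\kappa)$ are open embeddings into $G_0\times\R^d$. By a partition of
unity we may assume $K\subset O$. On $O$ write $d\lm^q=j\,d\kappa$ and
$d\lm_q=j'\,d\kappa$, with $j,j'$ smooth and positive. For $g\in\cci(G)$ we
then have $f*g=\int T_ug\,du$ and $f^**g=\int T'_ug\,du$, where
\begin{align*}
T_ug(x)&=(jf)(z)\,g(z\inv x) &&\text{if }(t,\kappa)(z)=(t(x),u);\\
T'_ug(x)&=(j'\bar f)(z)\,g(zx) &&\text{if }(s,\kappa)(z)=(t(x),u).
\end{align*}
The value is $0$ if there is no such $z\in O$. Both expressions are smooth
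and compactly supported in $(u,x)$.

Multiplying $f$ by $\phi\circ\kappa$, with $\phi$ real and smooth,
multiplies $T_u$ and $T'_u$ by $\phi(u)$. Since $\phi$ is arbitrary, the
identity $(f*g)^**g'=g^**(f^**g')$ gives $(T_ug)^**g'=g^**T'_ug'$ for every
$u$. Moreover, $T'_uT_u$ is multiplication by $b_u\circ t$, where
$b_u\in\cci(G_0)$ is $jj'|f|^2$ read in the chart $(s,\kappa)$. Put
$c=\max_K(jj')^{1/2}$. For $C>c\|f\|_\infty$ the function
$r=(C^2-b_u)^{1/2}\circ t$ is smooth and real, and
\[
C^2\,g^**g=(T_ug)^**(T_ug)+(rg)^**(rg).
\]
Thus $\|\pi(T_ug)\|\leq c\|f\|_\infty\|\pi(g)\|$ in every representation
$\pi$. Take $g=f^*$ and integrate over $u\in\kappa(K)$. This gives
$\|\pi(f)\|^2\leq c\vol(\kappa(K))\,\|f\|_\infty\|\pi(f)\|$. \enp

The lemma also shows that the class of representations does not depend on
whether derivatives enter the inductive limit topology, or on whether
operators carry the weak, strong, or norm topology.

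\subsection{The linking groupoid}\label{link}
Let $M$ be an equivalence, and let $M\inv$ be a second copy of $M$, with
elements written $m\inv$. The linking groupoid (see \cite{SW} for its
history) is
\[
L=G\sqcup M\sqcup M\inv\sqcup H,\qquad L_0=G_0\sqcup H_0.
\]
Here $m\in M$ is an arrow from $\sg(m)$ to $\tau(m)$. Products are given by
the two actions and by the rules $(xm)m\inv=x$ and $m\inv(mh)=h$, for
$x\in G$ and $h\in H$.

These products are smooth. Indeed, $(x,m)\mapsto(xm,m)$ is a bijection onto
the manifold
\[
Z=\{(n,m)\in M\times M:\sg(n)=\sg(m)\}.
\]
It is an immersion because the action is free: a nonzero element of $A(G)$
acting as zero at a point would integrate to a nonconstant curve of arrows
fixing that point. A bijective immersion is a diffeomorphism. The same
applies to $H$.

So $L$ is a Lie groupoid, except that its four pieces may have different
dimensions. The densities chosen on $A(G)$ and $A(H)$ form a density on
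$A(L)$. We define $\lm^q$, $\lm_q$, the $*$-algebra $\cci(L)$, its
representations, and $\|\cdot\|_L$ as before. Functions on the four pieces
are extended by zero, so that $\cci(G)$ and $\cci(H)$ are $*$-subalgebras of
$\cci(L)$. Replacing $M$ by $M\inv$ interchanges $G$ and $H$ and leaves $L$
unchanged.

Since $\sg$ is a submersion, $M$ is covered by charts of the form
\begin{equation}
V\times\R^k\to M,\qquad (q,u)\mapsto m_u(q),\qquad \sg(m_u(q))=q,
\label{chart}
\end{equation}
with $V\subset H_0$ open. Since $\tau$ is open and onto, we can choose
countably many real functions $\rho_i\in\cci(M)$, each supported in such a
chart, so that the sets $\tau(\{\rho_i\neq0\})$ cover $G_0$ and the sets
$\tau(\supp\rho_i)$ are locally finite. The function
$w(p)=\sum_i\int\rho_i^2\,d\lm^p$ is then smooth and positive on $G_0$.
After dividing each $\rho_i$ by $\sqrt{w\circ\tau}$, we have
\begin{equation}
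\sum_i\int\rho_i^2\,d\lm^p=1\qquad(p\in G_0). \label{cutoff}
\end{equation}

\subsection{Extension of representations}
The following proposition is the main step.

\begin{proposition}\label{extend}
For every representation $\pi$ of $\cci(H)$ there is a representation $\Pi$
of $\cci(L)$ whose restriction to $\cci(H)$ is $\pi\oplus0$.
\end{proposition}

Let $\Om_i$ be the copy of $\R^k$ in the chart (\ref{chart}) for $\rho_i$,
with Lebesgue measure. Let $\Om$ be the disjoint union of the $\Om_i$ and
one extra point $\bullet$ of mass $1$. In the $i$th chart write
$d\lm_q=j_i(q,u)\,du$, and put
\[
\chi_u(q)=\rho_i(m_u(q))\,j_i(q,u)^{1/2}\qquad(u\in\Om_i).
\]
Extended by zero, this is a smooth function of compact support on
$H_0\times\Om_i$. At the extra point put $m_\bullet(q)=q$ and
$\chi_\bullet(q)=1$. Below, a term with a factor $\chi_u(q)$ is read as zero
when $m_u(q)$ is undefined.

We claim that for $q\in H_0$ and $F\in C_c(L^q)$,
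\begin{equation}
\int_\Om\int_{H^q}\chi_u(s(y))^2\,F\bigl(y\,m_u(s(y))\inv\bigr)\,
d\lm^q(y)\,du=\int_{L^q}F\,d\lm^q. \label{unfold}
\end{equation}
The point $\bullet$ contributes the integral of $F$ over $H^q$. By the
definition of $\chi$ and the substitution $x=yz$, the set $\Om_i$
contributes
\[
\int_{H^q}\int\rho_i(z\inv)^2F(yz)\,d\lm^{s(y)}(z)\,d\lm^q(y)
=\int_{L^q}F(x)\int_{H^q}\rho_i(x\inv y)^2\,d\lm^q(y)\,d\lm^q(x).
\]
The last inner integral is $0$ for $x\in H$. For $x\in M\inv$ it is
$\int\rho_i^2\,d\lm^{s(x)}$, by left invariance. By (\ref{cutoff}), the
$\Om_i$ together contribute the integral of $F$ over $L^q\cap M\inv$. This
proves (\ref{unfold}).

For $f\in\cci(L)$ and $u,v\in\Om$, define a function $f_{uv}$ on $H$ by
\begin{equation}
f_{uv}(h)=\chi_u(t(h))\;f\bigl(m_u(t(h))\,h\,m_v(s(h))\inv\bigr)\;
\chi_v(s(h)). \label{kernel}
\end{equation}
It is smooth in $(u,v,h)$. Suppose $f$ is supported in a compact set $K$.
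Only those $i$ for which $\tau(\supp\rho_i)$ meets $t(K)\cup s(K)$ can
contribute, and there are finitely many. Let $S$ be the union of the
supports of these $\rho_i$. Then $f_{uv}(h)$ vanishes unless $u$ and $v$ lie
in a compact subset of $\Om$ depending only on $K$, and $h$ lies in the
compact set $K\cup S\inv K\cup KS\cup S\inv KS$. Also, $|f_{uv}(h)|$ is at
most $\|f\|_\infty$ times a constant depending only on $K$.

These functions behave like the entries of a matrix:
\begin{equation}
(f^*)_{uv}=(f_{vu})^*,\qquad (f*g)_{uv}=\int_\Om f_{uw}*g_{wv}\,dw.
\label{matrix}
\end{equation}
The first identity is immediate. For the second, fix $h\in H$ and put
$q=t(h)$, $m=m_u(q)$, $n=m_v(s(h))$, and
$F(x)=f(mx)\,g(x\inv hn\inv)$. For $y\in H^q$ one has
\[
f_{uw}(y)\,g_{wv}(y\inv h)=\chi_u(q)\,\chi_v(s(h))\,\chi_w(s(y))^2\,
F\bigl(y\,m_w(s(y))\inv\bigr).
\]
Integrate over $y$ and $w$ using (\ref{unfold}), and note that
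$\int F\,d\lm^q=f*g(mhn\inv)$ by left invariance. The result is
$(f*g)_{uv}(h)$.

Now let $\pi$ act on $\CH$, and define $\Pi(f)$ on $L^2(\Om,\CH)$ by
\[
(\Pi(f)\xi)(u)=\int_\Om\pi(f_{uv})\,\xi(v)\,dv.
\]
By Lemma \ref{bound} for $H$, the kernel $\pi(f_{uv})$ is norm continuous in
$(u,v)$, and it has compact support. By the Cauchy--Schwarz inequality,
\[
\|\Pi(f)\|\leq\Bigl(\iint\|\pi(f_{uv})\|^2\,du\,dv\Bigr)^{1/2}
\leq C'_K\|f\|_\infty.
\]
So $\Pi(f)$ is bounded and $\Pi$ is continuous. By (\ref{matrix}) it is a
$*$-homomorphism.

Finally, let $f\in\cci(H)$. Then $f_{\bullet\bullet}=f$. All other $f_{uv}$
vanish, because the argument of $f$ in (\ref{kernel}) then has its source or
its target in $G_0$. Hence $\Pi(f)=\pi(f)\oplus0$. \enp

\subsection{Fullness}
\begin{lemma}\label{full}
The products $\psi*\varphi^*$, with $\psi,\varphi\in\cci(M)$, span a dense
subspace of $C^*(G)$.
\end{lemma}

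For $F\in C_c(Z)$ and $x\in G$, put
\[
EF(x)=\int_M F(xm,m)\,d\lm^{s(x)}(m).
\]
If $F(n,m)=\psi(n)\overline{\varphi(m)}$, then $EF=\psi*\varphi^*$. Given
$f\in\cci(G)$, put $F(n,m)=f(nm\inv)\sum_i\rho_i(m)^2$. This has compact
support, and $EF=f$ by (\ref{cutoff}).

Choose $e\in\cci(M)$ with $e(n)e(m)=1$ on $\supp F$. By the
Stone--Weierstrass theorem, $F$ is a uniform limit of finite sums of
functions $\psi(n)\overline{\varphi(m)}$, with $\psi,\varphi$ smooth, on the
compact set $Z\cap(\supp e\times\supp e)$. Multiply these sums by $e(n)e(m)$
and apply $E$. We obtain sums of the required products that converge
uniformly to $f$ and have supports in a fixed compact set. By Lemma
\ref{bound} they converge in $C^*(G)$. \enp

\subsection{Taking completions}
We can now prove Theorem \ref{mrw}. Representations of $\cci(L)$ restrict to
representations of $\cci(H)$. Together with Proposition \ref{extend}, this
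shows that $\|\cdot\|_L=\|\cdot\|_H$ on $\cci(H)$. By symmetry,
$\|\cdot\|_L=\|\cdot\|_G$ on $\cci(G)$. For $\psi\in\cci(M)$ we get
\[
\|\psi^*\|_L^2=\|\psi\|_L^2=\|\psi^**\psi\|_H<\infty.
\]
Thus $\|\cdot\|_L$ is finite on all of $\cci(L)$. The completion $C^*(L)$ is
a $C^*$-algebra containing $C^*(G)$ and $C^*(H)$ as subalgebras.

Let $\CM$ be the closure of $\cci(M)$ in $C^*(L)$. Multiplication in
$C^*(L)$ makes it a $C^*(G)$-$C^*(H)$ bimodule, with inner products
\[
{}_{C^*(G)}\langle\psi,\varphi\rangle=\psi\varphi^*,\qquad
\langle\psi,\varphi\rangle_{C^*(H)}=\psi^*\varphi.
\]
Positivity, completeness, boundedness of the actions, and the algebraic
identities all hold because these operations take place in one
$C^*$-algebra. Both inner products are full, by Lemma \ref{full} for $M$ and
for $M\inv$. So $\CM$ satisfies Definition \ref{strong}. \enp

The argument depends on the charts (\ref{chart}), so it does not cover the
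general locally compact case of \cite{MRW}.

\section{The classical counterpart}
\subsection{Statement of definitions and theorem}
The Lie algebroid $A(G)$ has anchor $a=Ts$, and its bracket is that of
left-invariant vector fields. A function $f$ on $G_0$ pulls back to a
function $\tilde f$ on $A^*(G)$, and a section $b$ of $A(G)$ defines a
fiberwise linear function $\tilde b$. The Poisson structure of $A^*(G)$ is
given by
\begin{equation}
\{\tilde f,\tilde g\}=0,\qquad \{\tilde b,\tilde f\}=\wt{a(b)f},\qquad
\{\tilde b_1,\tilde b_2\}=\wt{[b_1,b_2]}. \label{pb}
\end{equation}
The differentials of these functions span every cotangent space, even if $f$
and $b$ are required to have compact support. Brackets may therefore be
checked on them.

For the Lie algebroid $TM$, the same formulas give the canonical structure
on $T^*M$. Write $X_F=\{F,\cdot\}$. On $T^*M$, the field $X_{\tilde f}$
generates translation of the fibers by $-df$, and $X_{\tilde\xi}$ is the
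cotangent lift of the vector field $\xi$.

A Poisson map $J$ is \emph{complete} if $X_{J^*F}$ is complete whenever
$X_F$ is. We write $P^-$ for $P$ with the opposite bracket. The next
definition is Xu's \cite{Xu}.

\begin{definition}\label{xu}
Poisson manifolds $Q$ and $P$ are Morita equivalent if there are a
symplectic manifold $S$ and Poisson maps $J_1:S\to Q$ and $J_2:S\to P^-$
such that:
\begin{enumerate}
\item $J_1$ and $J_2$ are surjective submersions with connected and simply
connected fibers;
\item $J_1^*C^\infty(Q)$ and $J_2^*C^\infty(P)$ Poisson commute, and
$\ker TJ_1$ is the symplectic orthogonal of $\ker TJ_2$;
\item $J_1$ and $J_2$ are complete.
\end{enumerate}
\end{definition}

\begin{theorem}\label{cl}
Suppose that $G$ and $H$ are Morita equivalent Lie groupoids whose source
fibers are connected and simply connected. Then the Poisson manifolds
$A^*(G)$ and $A^*(H)$ are Morita equivalent.
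\end{theorem}

For the rest of the paper we assume these hypotheses, and fix an equivalence
$M$ with linking groupoid $L$.

\subsection{The momentum maps}
A section $b$ of $A(H)$ defines a left-invariant vector field on $L$. Let
$\xi_b$ be its restriction to $M$. The map $b\mapsto\xi_b$ preserves
brackets, $\xi_b$ is $\sg$-related to $a(b)$, and left translation gives an
isomorphism
\begin{equation}
\sg^*A(H)\simeq\ker T\tau,\qquad (m,b(\sg(m)))\mapsto\xi_b(m). \label{vert}
\end{equation}
In the same way a section $c$ of $A(G)$ gives a left-invariant field on
$M\inv$, which inversion carries to a right-invariant field $\eta_c$ on $M$.
These fields have the same properties, with $(G,\tau)$ and $(H,\sg)$
interchanged. Left and right translations commute, so $[\eta_c,\xi_b]=0$.

Following \cite{Lan}, define $J_G:T^*M\to A^*(G)$ and $J_H:T^*M\to A^*(H)$
by
\begin{equation}
J_G^*\tilde f=\wt{f\circ\tau},\quad J_G^*\tilde c=\tilde\eta_c,\qquad
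J_H^*\tilde g=\wt{g\circ\sg},\quad J_H^*\tilde b=\tilde\xi_b. \label{mom}
\end{equation}

\begin{proposition}\label{dual}
The maps $J_G$ and $J_H$ are Poisson, and satisfy conditions 1 and 2 of
Definition \ref{xu}.
\end{proposition}

The properties of $\xi$ and $\eta$ just listed say that (\ref{mom})
preserves the brackets (\ref{pb}). The two families in (\ref{mom}) commute,
because $\xi_b(f\circ\tau)=0$, $\eta_c(g\circ\sg)=0$, and
$[\eta_c,\xi_b]=0$.

By (\ref{vert}), $J_H$ is the restriction of covectors to $\ker T\tau$,
followed by the projection $\sg^*A^*(H)\to A^*(H)$. So it is a surjective
submersion, and each of its fibers is an affine bundle over a fiber of
$\sg$. A fiber of $\sg$ is diffeomorphic to a source fiber of $G$, through
$x\mapsto xm$. This gives condition 1 for $J_H$, and by symmetry for $J_G$.

The symplectic orthogonal $(\ker TJ_H)^\perp$ is spanned by the fields
$X_{J_H^*F}$. By commutativity it lies in $\ker TJ_G$. Since
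$\dim A^*(G)=\dim G$ and $\dim A^*(H)=\dim H$, the two spaces have
dimensions $\dim H$ and $2\dim M-\dim G$. These are equal, as one sees by
adding the equations
\[
\dim M-\dim G_0=\dim H-\dim H_0,\qquad \dim M-\dim H_0=\dim G-\dim G_0,
\]
which come from (\ref{vert}) and its mirror image. \enp

\subsection{Completeness}
For a vector field $X$, let $I_X(z)\subset\R$ be the maximal interval on
which the integral curve starting at $z$ is defined.

\begin{lemma}\label{life}
Let $J:N\to P$ be a surjective submersion, and let $X$ be $J$-related to a
complete vector field. If $I_X$ is constant on each fiber of $J$, then $X$
is complete.
\end{lemma}

Suppose an integral curve $z(r)$ ends at a finite time $T$. Its image is an
integral curve of a complete field, so $J(z(r))$ tends to a point $p$ as
$r\to T$. Choose a point above $p$, a neighborhood $W$ of it, and
$\epsilon>0$ such that $I_X\supset(-\epsilon,\epsilon)$ on $W$. The same
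inclusion then holds on $J\inv(J(W))$. Since $J(W)$ is open, this set
contains $z(r)$ for all $r$ near $T$. So the curve continues past $T$, a
contradiction. \enp

\begin{proposition}\label{complete}
The maps $J_G$ and $J_H$ are complete.
\end{proposition}

We use Lemma \ref{life} twice. First let $b$ be a section of $A(H)$ with
compact support. The field $\xi_b$ is $\sg$-related to the complete field
$a(b)$. It is tangent to the fibers of $\tau$ and invariant under $G$, so
$I_{\xi_b}(xm)=I_{\xi_b}(m)$. The $G$-orbits are the fibers of $\sg$, so
$\xi_b$ is complete. Hence so is its cotangent lift $X_{J_H^*\tilde b}$. The
fields $X_{J_H^*\tilde g}$ generate translations, so they are complete too.

Now let $F\in C^\infty(A^*(G))$ have a complete Hamiltonian vector field,
and put $X=X_{J_G^*F}$. The flows of the fields in the previous paragraph
preserve the symplectic form and the map $J_G$. They therefore preserve $X$,
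and hence $I_X$. At each point those fields span
$(\ker TJ_H)^\perp=\ker TJ_G$. By the inverse function theorem, compositions
of their flows carry any point to all nearby points of its $J_G$-fiber. Thus
$I_X$ is locally constant on the fibers of $J_G$, which are connected. Since
$X$ is $J_G$-related to $X_F$, Lemma \ref{life} shows that $X$ is complete.
The statement for $J_H$ follows by symmetry. \enp

\subsection{Proof of Theorem \ref{cl}}
By (\ref{pb}), multiplication by $-1$ in the fibers is a Poisson
diffeomorphism from $A^*(H)$ to $A^*(H)^-$. Propositions \ref{dual} and
\ref{complete} now show that $S=T^*M$, with $J_1=J_G$ and $J_2=-J_H$,
satisfies all conditions of Definition \ref{xu}. \enp

\end{document}
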